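\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\afl}{\mathsf{AFL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{{\bfseries #1}}

\title{Exact robust Ramsey theorems for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Frankl and Lov\'asz determined the least order $n=\afl_r(\vt)$ at which every $q$-edge-colouring of $K_n^r$ has, for some $j$, a matching of size $t_j$ in colour $j$. We determine exactly how many edges must be deleted to destroy this property, and find all extremal hypergraphs, when $T=\max_j t_j$ is large and $n\le\afl_r(\vt)+\eps T$. The constants depend only on $r$, so the number of colours is unrestricted. For instance, with $q\ge r-1$ equal targets $t$, the answer at the Ramsey number is $(2t-1)^{r-1}$. This solves the multicolour Erd\H{o}s matching problem, in every uniformity, in a linear range above the Ramsey number. We also prove an exact Ramsey theorem for matchings in arbitrary block designs with many colours. For two colours and arbitrary Steiner triple systems, we show that the guaranteed matching size lies between $0.211n$ and $0.215n$.
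\end{abstract}

\section{Introduction}

Once a Ramsey number is known, one can ask how much of the complete hypergraph is needed to force the monochromatic configuration. For matchings, this question joins two classical problems: the chromatic number of Kneser hypergraphs, and the problem of Erd\H{o}s~\cite{Erdos} on the largest hypergraph with a given matching number. Most known answers for hypergraphs are asymptotic or involve unspecified constants. Here we look for exact ones.

We follow the notation of Keevash and Michaeli~\cite{KM}. For an $r$-uniform hypergraph (\defn{$r$-graph}) $H$ and a vector $\vt=(t_1,\dots,t_q)$ of positive integers, $H\to\vt K_r^r$ means that every $q$-edge-colouring of $H$ has a colour $j$ containing $t_j$ disjoint edges. Throughout, we put
\[
 T=\max_j t_j,\qquad \Lambda_\vt=\sum_j(t_j-1),\qquad \afl_r(\vt)=(r-1)T+\Lambda_\vt+1.
\]
The following theorem~\cite{AFL} is sharp. Its graph case is due to Cockayne and Lorimer~\cite{CL}.

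\begin{theorem}[Alon--Frankl--Lov\'asz]\label{thm:AFL}
If $n\ge\afl_r(\vt)$ then $K_n^r\to\vt K_r^r$.
\end{theorem}

\subsection{Main results and applications}

Gishboliner, Glock, Michaeli and Sgueglia~\cite{GGMS} proved a defect version of Theorem~\ref{thm:AFL}: the loss of $o(n^r)$ edges is compensated by $o(n)$ extra vertices. Keevash and Michaeli~\cite{KM} extended this to all hosts without balanced $r$-partite holes of linear size. Our main result gives the exact trade-off between missing edges and extra vertices.

Call $\vc=(c_1,\dots,c_q)$ a \defn{threshold vector} if its entries are positive integers with $\sum_j(c_j-1)=r-1$. Given $n\ge\afl_r(\vt)$, choose disjoint subsets $V_1,\dots,V_q$ of an $n$-set with $|V_j|=c_jt_j-1$. The number of vertices left over is
\[
 z_\vc=n-\sum_j(c_jt_j-1)=n-\afl_r(\vt)+1+\sum_j(c_j-1)(T-t_j)\ge1.
\]
Let $H_\vc$ consist of all $r$-sets $e$ such that $|e\cap V_j|\ge c_j$ for some $j$. Giving $e$ such a colour $j$ shows that $H_\vc\not\to\vt K_r^r$. The number of non-edges of $H_\vc$ is
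\[
 m_\vc=\sum_{0\le a_j<c_j\ (j\in[q])}\binom{z_\vc}{r-a_1-\dots-a_q}\prod_{j=1}^q\binom{c_jt_j-1}{a_j}.
\]

\begin{theorem}\label{thm:main}
For every $r\ge2$ there exists $\eps>0$ such that the following holds for all $q\ge1$, all $\vt$ and all $n$ with
\[
 1\le n-\afl_r(\vt)+1\le\eps T.
\]
Every $n$-vertex $r$-graph $H$ with $H\not\to\vt K_r^r$ has at least $\min_\vc m_\vc$ non-edges. Equality holds if and only if $H$ is isomorphic to $H_\vc$ for a minimising threshold vector $\vc$.
\end{theorem}

For equal targets the minimiser is easy to describe. Call $\vc$ \defn{balanced} if its entries differ by at most $1$.

\begin{corollary}\label{cor:diagonal}
For every $r\ge2$ there exists $\eps>0$ such that the following holds for all $q\ge1$. If $\vt=(t,\dots,t)$ and $1\le n-\afl_r(\vt)+1\le\eps t$, then the unique largest $n$-vertex $r$-graph $H$ with $H\not\to\vt K_r^r$ is $H_\vc$ with $\vc$ balanced. In particular, when $n=\afl_r(\vt)$, the least number of edges whose deletion from $K_n^r$ destroys the Ramsey property is
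\begin{equation}\label{eq:threshold}
 \prod_{j=1}^q\binom{c_jt-1}{c_j-1},
\end{equation}
which equals $(2t-1)^{r-1}$ for every $q\ge r-1$.
\end{corollary}

For $q=1$, Theorem~\ref{thm:main} is Frankl's theorem~\cite{Frankl17} that the clique is extremal in the Erd\H{o}s matching problem for nearly perfect matchings. For $r=2$, the problem was solved for all $n$ by Keevash and Michaeli~\cite{KMRT}. In both settings the extremal colour classes are cliques ($c_j=r$) or unions of stars ($c_j=1$). Corollary~\ref{cor:diagonal} shows that this pattern fails whenever $r\ge3$ and $q\ge2$, since intermediate thresholds are then strictly better.

The same question has been studied at the opposite extreme $t=2$, where it asks how many vertices must be removed from a Kneser graph to lower its chromatic number (see Kiselev and Kupavskii~\cite{KK}). Naserasr and Wang~\cite{NW} conjecture that the answer is \eqref{eq:threshold} with $t=2$, and prove this for two colours. Corollary~\ref{cor:diagonal} establishes their formula for Kneser hypergraphs of large uniformity $t$, with any number of colours.

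\subsection{Block designs}

By a \defn{design} we mean an $r$-graph in which every pair of vertices lies in the same positive number of edges. All Steiner systems of strength at least $2$ are designs. DeBiasio and Tait~\cite[Problem~7.4(i)]{DT} asked for the size of a monochromatic matching that is guaranteed in a $2$-coloured Steiner triple system. For a \emph{random} system and $q$ colours the answer is $(1+o(1))n/(q+2)$, as for the complete $3$-graph~\cite{KM}. An arbitrary design may have holes of linear size, and it satisfies a different formula.

\begin{theorem}\label{thm:design}
Let $r\ge3$ and let $H$ be an $r$-uniform design on $n$ vertices. If $n>(r-1)\Lambda_\vt+1$ and $n\ge2r^3(T-1)$, then $H\to\vt K_r^r$. In particular, if $q\ge3r^2$, then every $q$-colouring of $H$ has a monochromatic matching of size
\[
 \left\lceil\frac{n-1}{(r-1)q}\right\rceil.
\]
\end{theorem}

This is sharp for every design in which some set of $(n-1)/(r-1)$ vertices meets all edges: distribute that set among the colours. Examples are the lines of a projective space over a field with $r-1$ elements, and the Steiner triple systems with a subsystem of order $(n-1)/2$, which exist for all $n\equiv3,7\pmod{12}$. With few colours we lose at most $1$ in the denominator.

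\begin{theorem}\label{thm:few}
Fix $r\ge3$ and $q\ge1$. Every $q$-colouring of an $r$-uniform design on $n$ vertices has a monochromatic matching of size
\[
 \left(\frac1{(r-1)q+1}-o(1)\right)n.
\]
For $r=3$ and $q=2$, the constant can be replaced by $(3-\sqrt3)/6=0.2113\ldots$, but not by any constant exceeding $3/14=0.2142\ldots$, even for Steiner triple systems.
\end{theorem}

Thus the worst-case constant in the problem of DeBiasio and Tait is strictly below the random value $1/4$. We determine it to within $0.003$, but not exactly.

\subsection{Related work and motivation for the proof}

The use of vectors of fractional cover weights in this subject comes from Liu, Turevskii, Wang and Yan~\cite{LTWY} and Keevash and Michaeli~\cite{KM}. The former authors proved that Theorem~\ref{thm:AFL}, for equal targets and large $n$, holds in hosts of minimum degree at least $(1-c)\binom{n-1}{r-1}$, for some $c=c(r,q)>0$. Kan, Lu and Yuan~\cite{KLY} developed their method to classify the extremal colourings of large complete hypergraphs. Our Lemmas~\ref{lem:rigidity} and~\ref{lem:completion} are adaptations of the rigidity and completion arguments in~\cite{LTWY,KLY}. As in~\cite{KM}, we use Kahn's matching theorem to relate fractional and integral matchings. For one colour and large matchings, the extremal problem has recently been solved in the whole range of $n$; see~\cite{CSW}.

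Two further points need attention. First, all of these arguments fix the number of colours. We begin by removing vertices whose deletion lowers the matching bound of some colour. Afterwards, a colour with matching number $u$ covers only an $O(u^2/n^2)$ proportion of the $r$-sets. This quadratic bound forces the remaining vertex set to have size $O(T)$, and it makes the small colours negligible even when taken together. It also gives Theorem~\ref{thm:design} directly. The large colours are handled by a rigidity lemma whose error term does not depend on their number. We obtain an approximate threshold structure, with $o(T)$ exceptional vertices.

Second, this structure is accurate only to within $o(T^r)$ edges, whereas the quantity that we want may be as small as $\Theta(T^{r-1})$. We therefore measure every error against a single integer $g$, the number of leftover vertices in excess of $z_\vc$. Each of these vertices creates $\Omega(T^{r-1})$ further sets that meet no threshold. On the other hand, only $g\cdot o(T^{r-1})$ sets that meet no threshold can be edges. Hence $g=0$ in an extremal host.

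\section{Preliminaries}\label{sec:prelim}

We write $H_1,\dots,H_q$ for the colour classes of a colouring of $H$, and $\nu(F)$ for the matching number of $F$. For a function $w$ on vertices, $w(S)=\sum_{v\in S}w(v)$. A \defn{fractional matching} is a non-negative weighting of the edges with total weight at most $1$ at each vertex. We need two results that produce matchings.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:Kahn}
For all $r\ge2$ and $\beta>0$ there is $\alpha>0$ with the following property. If an $r$-graph $F$ has a fractional matching of total weight $L$ in which the edges through any two distinct vertices have total weight less than $\alpha$, then $\nu(F)\ge(1-\beta)L$.
\end{theorem}

\begin{theorem}[Daykin--H\"aggkvist~\cite{DH}]\label{thm:DH}
An $r$-partite $r$-graph with parts of size $h$ and minimum degree at least $(1-1/r)h^{r-1}$ has a perfect matching.
\end{theorem}

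Kahn's theorem and LP duality give approximate fractional covers whose weight is close to the integral matching number. The next lemma applies in particular to $G=K_n^r$.

\begin{lemma}\label{lem:cover}
Fix $r\ge2$ and $0<\delta<1$. Let $G$ be an $r$-uniform design on a sufficiently large $n$-set $V$, and let $F\subseteq G$. There is $w:V\to[0,1]$ with $w(V)\le\nu(F)+\delta n$ such that $w(e)\ge1$ for all but at most $\delta|G|$ edges $e$ of $F$.
\end{lemma}

\begin{proof}
Put $\beta=\delta/3$ and $\omega=n/(\beta\delta|G|)$. Let $L\le n$ be the largest weight of a fractional matching in $F$ that gives each edge weight at most $\omega$. Every pair lies in $O(|G|/n^2)$ edges, so Theorem~\ref{thm:Kahn} gives $\nu(F)\ge(1-\beta)L$. By LP duality there are non-negative weights $w_0(v)$ and $y_e$ with
\[
 w_0(V)+\omega\sum_{e\in F}y_e=L,\qquad w_0(e)+y_e\ge1\quad(e\in F).
\]
At most $n/(\omega\beta)=\delta|G|$ edges have $y_e>\beta$. The function $w=\min\{1,w_0/(1-\beta)\}$ has $w(e)\ge1$ on all other edges, and $w(V)\le(1+2\beta)L\le\nu(F)+3\beta n$.
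\end{proof}

The following reduction passes to colour classes whose matching number survives the deletion of any vertex. Such hypergraphs are called resilient; see Frankl~\cite{Frankl18}.

\begin{lemma}[Peeling]\label{lem:peel}
Let $H_1,\dots,H_q$ be $r$-graphs on $V$ with $\nu(H_j)<t_j$. There is a partition $V=U\cup E_1\cup\dots\cup E_q$ such that, for every $j$, with $u_j=t_j-1-|E_j|$,
\begin{enumerate}
\item[(a)] $\nu(H_j[U])\le u_j$, and
\item[(b)] there are at most $r^2u_j^2$ pairs of vertices such that every edge of $H_j[U]$ contains one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=V$. While some $v\in U$ and $j$ satisfy $\nu(H_j[U\setminus\{v\}])\le u_j-1$, move $v$ to $E_j$. This preserves (a). When the process stops, fix $j$; we may assume that $U\ne\emptyset$. For every $v\in U$ there is a matching $M_v$ of size $u_j$ in $H_j[U]$ that avoids $v$. By (a), $V(M_v)$ meets every edge of $H_j[U]$. Fix one of these matchings and call it $M$. Every edge contains some $v\in V(M)$ together with a vertex of $V(M_v)$, which proves (b).
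\end{proof}

\section{Approximate structure}\label{sec:approx}

In this section and the next we fix $r\ge2$ and consider a sequence of $q$-coloured $n$-vertex $r$-graphs $H$, with $q$ and $\vt$ allowed to vary, such that
\begin{equation}\label{eq:setting}
 1\le n-\afl_r(\vt)+1=o(T),\qquad \nu(H_j)<t_j\ \ (j\in[q]),\qquad \binom nr-|H|=o(T^r).
\end{equation}
In particular $T\to\infty$. Implicit constants depend only on $r$, and assertions refer to sufficiently late members of the sequence.

Take $U$, $E_j$ and $u_j$ from Lemma~\ref{lem:peel}. Then $0\le u_j<T$ and
\begin{equation}\label{eq:U}
 |U|=(r-1)T+\sum_ju_j+(n-\afl_r(\vt)+1).
\end{equation}
By \eqref{eq:setting} and Lemma~\ref{lem:peel}(b),
\[
 \frac12\binom{|U|}r\le|H[U]|\le r^2\sum_ju_j^2\binom{|U|-2}{r-2}\le r^2T|U|\binom{|U|-2}{r-2}.
\]
Hence $|U|=O(T)$, however large $q$ may be.

Given a threshold vector $\vc$ and disjoint sets $A_1,\dots,A_q$, a \defn{base} is an $(r-1)$-set with $c_i-1$ vertices in each $A_i$. A \defn{core set of type $j$} is a base together with one more vertex of $A_j$. It is \defn{bad} if it is not an edge of colour $j$.

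\begin{proposition}\label{prop:approx}
There are a threshold vector $\vc$ and disjoint sets $A_1,\dots,A_q\subseteq U$ such that
\begin{enumerate}
\item[(i)] $X=U\setminus\bigcup_jA_j$ has size $o(T)$;
\item[(ii)] $|A_j|=c_jT+o(T)$ whenever $c_j\ge2$;
\item[(iii)] every vertex lies in $o(T^{r-1})$ bad core sets, uniformly over the vertices.
\end{enumerate}
\end{proposition}

The proof uses the following dimension-free form of the rigidity argument in~\cite{LTWY,KLY}.

\begin{lemma}\label{lem:rigidity}
Let $0\le\eta<1/(4r)$. Let $\mu$ be a finite measure on $[0,1]^K$ with $\int x_j\,d\mu\le\tau_j\le1$ for all $j$, and with total mass at least $r-1+\sum_j\tau_j-\eta$. Suppose that every sum of $r$ points of its support, with repetition allowed, has a coordinate that is at least $1$. Then there is a threshold vector $(c_1,\dots,c_K)$ such that every point $x$ of the support satisfies $x_j\ge1/c_j-4r\eta$ for some $j$.
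\end{lemma}

\begin{proof}
Add mass $1-\tau_j$ at the $j$th unit vector, for each $j$. The hypothesis on sums still holds. Now $\int x\,d\mu\le\one$ coordinatewise, and the total mass $L$ is at least $r+K-1-\eta$.

Move the barycentre of $\mu$ in the direction $-\one$ as far as possible within the convex hull of the support. The resulting point lies on a supporting hyperplane. By Carath\'eodory's theorem, it is a convex combination of at most $K$ points of the support. We thus obtain support points $y_1,\dots,y_p$ with $p\le K$, and $\lambda_1,\dots,\lambda_p>0$, such that
\[
 \sum_i\lambda_i=L,\qquad \sum_i\lambda_iy_i\le\one.
\]
Put $c_i=\lceil\lambda_i\rceil$. As $c_i-1<\lambda_i$, every coordinate of $P=\sum_i(c_i-1)y_i$ is less than $1$. By the hypothesis on sums,
\[
 r-1\ge\sum_i(c_i-1)\ge L-p\ge r-1+(K-p)-\eta.
\]
It follows that $p=K$, that $(c_1,\dots,c_K)$ is a threshold vector, and that $c_i-\eta\le\lambda_i\le c_i$.

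For each $i$, choose a coordinate $\ell=\ell(i)$ in which $P+y_i$ is at least $1$. Then
\[
 1\le c_iy_{i\ell}+\sum_{a\ne i}(c_a-1)y_{a\ell}
 \le\sum_a\lambda_ay_{a\ell}+\eta-(1-\eta)\sum_{a\ne i}y_{a\ell}.
\]
Hence $\sum_{a\ne i}y_{a\ell}\le2\eta$, and the first inequality then gives $y_{i\ell}\ge(1-2r\eta)/r>2\eta$. The coordinates $\ell(i)$ are therefore distinct, and we relabel the points so that $\ell(i)=i$. Since $y_{jj}\le1/\lambda_j\le1/c_j+2\eta$, we have $P_j\le1-1/c_j+4r\eta$ for all $j$. Finally, for every $x$ in the support, some coordinate of $x+P$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
It is enough to obtain (i) and (ii) with $\rho T^r$ bad core sets in total, where $\rho=o(1)$. Indeed, we can then discard the at most $r\sqrt\rho\,T$ vertices that lie in more than $\sqrt\rho\,T^{r-1}$ bad core sets. For this purpose, fix a small $\eta>0$. It suffices to show that every subsequence has a further subsequence on which there are $o(T^r)$ bad core sets and (i) and (ii) hold with errors $O(\eta T)$.

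Order the colours so that $u_1\ge u_2\ge\cdots$. Pass to a subsequence on which $q$ is constant or tends to infinity, and on which $u_j/T\to\tau_j$ for each fixed $j$. We have $\sum_j\tau_j=O(1)$, so we can fix $K\le q$ with $r\sum_{j>K}\tau_j<\eta$. Let $K'\to\infty$ so slowly that $r\sum_{K<j\le K'}u_j\le\eta T$. Delete from $U$ the vertices of a maximum matching of $H_j[U]$ for each colour $K<j\le K'$. This leaves a set $U_0$ of size at least $|U|-\eta T$ that spans no edge in these colours. Every colour $j>K'$ has $u_j\le|U|/K'=o(T)$. By Lemma~\ref{lem:peel}(b), these colours together have $o(T^r)$ edges in $U$.

For $j\le K$, apply Lemma~\ref{lem:cover} to $H_j[U]$ inside the complete $r$-graph on $U$, with $\delta\to0$ slowly. We obtain $w_j:U\to[0,1]$ with $w_j(U)\le u_j+o(T)$, such that
\begin{equation}\label{eq:covered}
 \text{all but $o(T^r)$ $r$-sets $e\subseteq U_0$ are edges of a colour $j\le K$ with $w_j(e)\ge1$.}
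\end{equation}
Put mass $1/T$ at the point $(w_1(v),\dots,w_K(v))$ for every $v\in U_0$. Along a subsequence, these measures converge weakly to a measure $\mu$. By \eqref{eq:U}, it satisfies the two numerical hypotheses of Lemma~\ref{lem:rigidity}. It also satisfies the hypothesis on sums. Otherwise, small neighbourhoods of $r$ offending points would each contain the vectors of a linear number of vertices, contrary to \eqref{eq:covered}. Let $\vc$ be the resulting threshold vector, extended by $c_j=1$ for $j>K$.

Put $\zeta=5r^2\eta$. By weak convergence, all but $o(T)$ vertices $v\in U_0$ satisfy $c_jw_j(v)\ge1-\zeta$ for some $j\le K$. Choose one such $j$ and put $v$ in $A_j$. For $j>K$ let $A_j=\emptyset$. With all sums over $j\le K$, and using \eqref{eq:U} in the last step,
\begin{align*}
 |U|-O(\eta T)&\le(1-\zeta)\sum_j|A_j|\le\sum_jc_jw_j(A_j)\le\sum_jc_jw_j(U)\\
 &\le\sum_jc_ju_j+o(T)\le|U|-\sum_j(c_j-1)(T-u_j)+o(T).
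\end{align*}
Every step is therefore tight to within $O(\eta T)$. The three middle inequalities hold separately for each $j$. Consequently, if $c_j\ge2$ then $u_j=T-O(\eta T)$ and $|A_j|=c_jT+O(\eta T)$. Moreover,
\[
 \sum_j\sum_{v\in A_j}\bigl(c_jw_j(v)-1+\zeta\bigr)+\sum_jw_j(U\setminus A_j)=O(\eta T),
\]
where all summands are non-negative. Put $\kappa=1/(2r^2)$. After discarding $O(\eta T)$ vertices, we may assume that every $v\in A_i$ has $w_i(v)\le1/c_i+\kappa$, and $w_j(v)\le\kappa$ for all $j\ne i$. A core set $e$ of type $i$ then has
\[
 w_j(e)\le\frac{c_j-1}{c_j}+r\kappa<1\qquad(j\le K,\ j\ne i).
\]
By \eqref{eq:covered}, only $o(T^r)$ core sets are bad.
\end{proof}

\section{Exact structure}\label{sec:exact}

We keep the notation of Section~\ref{sec:approx}, with $\vc$, $A_j$ and $X$ as in Proposition~\ref{prop:approx}. The aim of this section is the following dichotomy.

\begin{proposition}\label{prop:exact}
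Either $H$ is contained in a copy of $H_\vc$ on the same vertex set, or $H$ has at least $m_\vc+\Omega(T^{r-1})$ non-edges.
\end{proposition}

We first distribute the exceptional vertices. Choose $\gamma=o(1)$ such that $|X|+1=o(\gamma T)$. If $v\in X$ forms an edge of colour $j$ with at least $\gamma T^{r-1}$ bases, for some $j$, then assign $v$ to one such colour. Let $W_j$ consist of $A_j$ and the vertices assigned to $j$. Let $Z\subseteq X$ be the set of unassigned vertices. Thus $W_1,\dots,W_q,Z$ partition $U$.

\begin{lemma}\label{lem:completion}
For every colour $j$ and every matching $M$ in $H_j[U]$ with $|M|\le|X|+1$,
\[
 |M|+\left\lfloor\frac{|W_j\setminus V(M)|}{c_j}\right\rfloor\le u_j.
\]
\end{lemma}

\begin{proof}
We extend $M$ to a matching in $H_j[U]$ whose size is the left-hand side. All estimates below are uniform in $j$ and $M$.

Put $Y=(W_j\cap X)\setminus V(M)$. For each $v\in Y$ in turn, add an edge of colour $j$ consisting of $v$ and an unused base. This is possible because the $O(|X|+1)$ used vertices meet only $o(\gamma T^{r-1})$ bases. Let $A_i'$ be the unused part of $A_i$, and put $h=\lfloor|A_j'|/c_j\rfloor$. Since $|A_j'|=|A_j\setminus V(M)|-(c_j-1)|Y|$, we have
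\[
 |Y|+h=\left\lfloor|W_j\setminus V(M)|/c_j\right\rfloor.
\]
It remains to add $h$ edges of colour $j$.

Suppose that $c_j=1$. We extend the vertices of $A_j'$ one at a time by unused bases. The current matching always has at most $u_j<T$ edges. By Proposition~\ref{prop:approx}(ii), every $A_i$ with $c_i\ge2$ therefore retains $T-o(T)$ unused vertices. So $\Omega(T^{r-1})$ bases are available, and by (iii) one of them forms an edge of colour $j$ with the next vertex.

Suppose that $c_j\ge2$, so that $h=T+o(T)$. Choose $c_j$ disjoint $h$-sets in $A_j'$, and $c_i-1$ disjoint $h$-sets in $A_i'$ for each $i\ne j$. This is possible by (ii). Every transversal of these $r$ sets is a core set of type $j$. By (iii) and Theorem~\ref{thm:DH}, the transversals that are edges of colour $j$ contain a matching of size $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Define
\[
 s_j=c_j(u_j+1)-1-|W_j|,\qquad g_j=s_j+(c_j-1)|E_j|,\qquad g=\sum_jg_j.
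\]
Lemma~\ref{lem:completion} with $M=\emptyset$ gives $s_j\ge0$. As $u_j+1=t_j-|E_j|$, we have
\begin{equation}\label{eq:sizes}
 |W_j|+|E_j|+g_j=c_jt_j-1.
\end{equation}
Summing over $j$ gives $|Z|=z_\vc+g$. In particular $s_j\le g\le|X|$.

Let $\cU$ be the family of $r$-sets $e\subseteq U$ with $|e\cap W_j|<c_j$ for all $j$. Every member of $\cU$ meets $Z$, because $\sum_j(c_j-1)=r-1$. We first show that few members of $\cU$ are edges.

Suppose that $H_j\cap\cU$ contains a matching $M$ of size $s_j+1$. Then
\[
 |W_j\setminus V(M)|\ge|W_j|-(c_j-1)(s_j+1)=c_j(u_j-s_j),
\]
which contradicts Lemma~\ref{lem:completion}. So some set of at most $rs_j$ vertices meets every member of $H_j\cap\cU$.

Next, every vertex $v$ has degree $o(T^{r-1})$ in $H_j\cap\cU$, uniformly in $v$ and $j$. Indeed, $O(|X|T^{r-2})$ of the sets through $v$ contain a vertex of $X\setminus\{v\}$. Any other member of $\cU$ through $v$ has $v\in Z$ and consists of $v$ and a base. By the definition of $Z$, fewer than $\gamma T^{r-1}$ of these have colour $j$. Summing over the colours, we obtain
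\begin{equation}\label{eq:present}
 |H\cap\cU|\le g\cdot o(T^{r-1}).
\end{equation}

We now compare $|\cU|$ with $m_\vc$. Choose disjoint sets $Z_j\subseteq Z$ with $|Z_j|=g_j$, and put $V_j=W_j\cup E_j\cup Z_j$. By \eqref{eq:sizes}, these sets define a copy of $H_\vc$. Let $\cU_\vc$ be its family of non-edges, so that $|\cU_\vc|=m_\vc$.

A vertex of $\bigcup_jZ_j$ together with any base is a member of $\cU\setminus\cU_\vc$. Hence
\[
 |\cU\setminus\cU_\vc|\ge g\cdot\Omega(T^{r-1}).
\]
A member of $\cU_\vc\setminus\cU$ is not contained in $U$, so it contains a vertex of some $E_j$ with $c_j\ge2$. There are at most $g$ such vertices. It also contains a vertex of $Z$, and it lies inside $Z\cup\bigcup_{j:c_j\ge2}V_j$, a set of size $O(T)$. Hence
\[
 |\cU_\vc\setminus\cU|\le g\cdot O(|X|T^{r-2})=g\cdot o(T^{r-1}).
\]

If $g\ge1$, these two estimates and \eqref{eq:present} show that $H$ has at least $m_\vc+\Omega(gT^{r-1})$ non-edges. If $g=0$, then $\cU_\vc\subseteq\cU$ and $H\cap\cU=\emptyset$, so $H$ is contained in our copy of $H_\vc$.
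\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $H_\vc\not\to\vt K_r^r$ for every $\vc$. So it suffices to show, for small $\eps$, that every $H\not\to\vt K_r^r$ with at most $\min_\vc m_\vc$ non-edges is isomorphic to some $H_\vc$. Suppose not, and take a sequence of counterexamples with $\eps\to0$. Colour each of them so that $\nu(H_j)<t_j$ for all $j$.

Put $z=n-\afl_r(\vt)+1=o(T)$. Let $\vc^0$ have entry $r$ at one colour with $t_j=T$, and entry $1$ elsewhere. Then $z_{\vc^0}=z$ and $m_{\vc^0}\le z(rT+z)^{r-1}=o(T^r)$. Thus \eqref{eq:setting} holds. Let $\vc$ be given by Proposition~\ref{prop:approx}. Since $H$ has at most $m_\vc$ non-edges, Proposition~\ref{prop:exact} shows that it is contained in a copy of $H_\vc$. It must then equal that copy, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diagonal}]
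For equal targets, $z_\vc=z=n-\afl_r(\vt)+1$ for every $\vc$. Put $b(c)=c^{c-1}/(c-1)!$. At most $r-1$ entries of $\vc$ exceed $1$, and $1\le z\le\eps t$, so
\[
 m_\vc=zt^{r-1}\Bigl(\prod_jb(c_j)+O(\eps)\Bigr).
\]
The ratio $b(c+1)/b(c)=(1+1/c)^c$ is strictly increasing. Hence the product is minimised exactly when $\vc$ is balanced. As $q$ and $\vc$ vary, the product takes only finitely many values, so for small $\eps=\eps(r)$ the same vectors minimise $m_\vc$. They give isomorphic hosts. When $z=1$, the only non-zero term in $m_\vc$ is \eqref{eq:threshold}.
\end{proof}

For designs with many colours, the peeling lemma alone is enough.

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Let every pair lie in $\lambda$ edges. Every vertex then has degree $\lambda d$, where $d=(n-1)/(r-1)$, and $\Lambda_\vt<d<n/2$. Suppose that a colouring has $\nu(H_j)<t_j$ for all $j$, and apply Lemma~\ref{lem:peel}. There are $\Lambda_\vt-\sum_ju_j$ vertices outside $U$. So $|U|>n/2$, and every vertex of $U$ lies in at least $\lambda(d-\Lambda_\vt+\sum_ju_j)>\lambda\sum_ju_j$ edges of $H[U]$. By Lemma~\ref{lem:peel}(b),
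\[
 \frac{\lambda n}{2r}\sum_ju_j<|H[U]|\le\lambda r^2\sum_ju_j^2\le\lambda r^2(T-1)\sum_ju_j.
\]
This contradicts $n\ge2r^3(T-1)$.

For the last assertion, take all targets equal to $t=\lceil d/q\rceil$. Then $n-1>(r-1)q(t-1)$, and this is at least $2r^3(t-1)$ when $q\ge3r^2$.
\end{proof}

For two colours we use the following elementary inequality.

\begin{lemma}\label{lem:quadratic}
Let $a_i,b_i\ge0$ satisfy $a_i+b_i\le1$ for $i\in[3]$. Suppose that $\sum_ia_i\ge1$, or $\sum_ib_i\ge1$, or $a_i+b_i=1$ for some $i$. Then
\[
 \Phi:=\sum_i(a_i+b_i)-1-\sum_{i\ne j}a_ib_j\ge0.
\]
\end{lemma}

\begin{proof}
As $\Phi$ is affine in each pair $(a_i,b_i)$, the third case reduces to $(a_i,b_i)\in\{(1,0),(0,1)\}$, and hence to the first two cases. By symmetry, assume that $\sigma=\sum_ia_i-1\ge0$. With $I=\{i:a_i<\sigma\}$,
\[
 \Phi=\sigma-\sum_ib_i(\sigma-a_i)\ge\sigma-\sum_{i\in I}(1-a_i)(\sigma-a_i).
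\]
The right-hand side is clearly non-negative if $|I|\le1$. The same holds if $|I|=2$, because any two of the $a_i$ have sum at least $\sigma$. If $|I|=3$, then the right-hand side equals $1+\sigma^2-\sum_ia_i^2$, and $\sum_ia_i^2\le\min\{1,\sigma\}(1+\sigma)\le1+\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Consider a sequence of coloured designs with $n\to\infty$ in which $\nu(H_j)\le\tau n$ for all $j$, where $\tau$ is fixed. Apply Lemma~\ref{lem:cover} to each colour, with $\delta\to0$ slowly. Record the weight vectors of the vertices of a uniformly random, randomly ordered edge, and pass to a weak limit along a subsequence. Any two of these vertices form a uniformly random pair. We therefore obtain identically distributed, pairwise independent random vectors $X_1,\dots,X_r\in[0,1]^q$. Each coordinate has mean at most $\tau$, and almost surely some coordinate of $\sum_iX_i$ is at least $1$.

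For the general bound, put $k=r-1$ and suppose that $\tau<1/(kq+1)$. Write $|x|$ for the sum of the coordinates of $x$, and let $x$ minimise $\theta=|x|$ over the support of $X_1$. Then $k\theta\le kq\tau<1$. Condition on $X_1$ lying in shrinking neighbourhoods of $x$, and take a weak limit. By pairwise independence, we obtain vectors $Y_1,\dots,Y_k$, each distributed as $X_1$, whose sum $Y$ almost surely satisfies $x_J+Y_J\ge1$ for some random coordinate $J$. Here $Y_J$ denotes coordinate $J$ of the sum.

Let $p_j$ be the probability that $J=j$. Markov's inequality gives $p_j(1-x_j)\le k\tau$. Also,
\[
 |Y|\ge\max\{k\theta,1-x_J\}=1-\min\{1-k\theta,x_J\}.
\]
If $\theta=0$, this gives $kq\tau\ge\E|Y|\ge1$, a contradiction. If $\theta>0$, then
\[
 \min\{1-k\theta,x_j\}\le\frac{x_j(1-x_j)}{k\theta}.
\]
This is immediate when $x_j\le1-k\theta$. Otherwise $1-k\theta<x_j\le k\theta$, and so $x_j(1-x_j)\ge k\theta(1-k\theta)$. Hence
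\[
 kq\tau\ge\E|Y|\ge1-\sum_j\frac{p_j(1-x_j)x_j}{k\theta}\ge1-\tau,
\]
which is again a contradiction.

Now let $r=3$ and $q=2$; we may assume that $\tau\le1/2$. Write $(a_i,b_i)=X_i/\max\{1,|X_i|\}$. Lemma~\ref{lem:quadratic} applies almost surely. Put $\alpha=\E a_1\le\tau$ and $\beta=\E b_1\le\tau$. By pairwise independence,
\[
 0\le\E\Phi=3(\alpha+\beta)-1-6\alpha\beta\le6\tau-1-6\tau^2.
\]
Thus $\tau\ge(3-\sqrt3)/6$.

For the upper bound, take a Steiner triple system with a subsystem $A$ of order $(n-1)/2$. Every triple either lies in $A$ or meets $A$ exactly once. Split the other vertices into sets $B$ and $C$ with $|B|=\lfloor3n/7\rfloor$, so that $|C|=n/14+O(1)$. Colour a triple blue if it has two vertices in $B$, and red otherwise. A blue matching has at most $|B|/2\le3n/14$ edges. Give weight $1/3$ to each vertex of $A$ and weight $2/3$ to each vertex of $C$. Every red triple has weight at least $1$. So a red matching has at most $n/6+n/21+O(1)=3n/14+O(1)$ edges.
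\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} does not cover all $n$. For one colour and large matchings, the extremal host is always a clique or a union of stars~\cite{CSW}. One might hope that in general it is always some $H_\vc$ or a union of stars, but this is false.

To see this, let $q\ge r$, let all targets equal $t$, and let $n=\afl_r(\vt)+t-1$. Use threshold $2$ on each of $r$ disjoint sets of size $2t-1$, and threshold $1$ on each of $q-r$ further sets of size $t-1$. The resulting host is not Ramsey and has $(2t-1)^r$ non-edges. The union of $\Lambda_\vt$ stars has $\binom{rt}{r}$ non-edges. Counting the non-edges of $H_\vc$ with one or two leftover vertices gives, as $t\to\infty$,
\[
 m_\vc\ge(1-o(1))\,t^r\Bigl(1+\sum_j\frac{c_j-1}{2c_j}\Bigr)\prod_jb(c_j).
\]
The product is always at least $2^{r-1}$. If at least five entries of $\vc$ exceed $1$, then the bracket is at least $9/4$. Otherwise the product grows like $e^{r}$, up to polynomial factors in $r$. So for large $r$ and $t$ the new host beats all these candidates. Identifying the extremal hosts in the intermediate range remains open.

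At the Ramsey number itself, the assumption that $t$ is large may be unnecessary. The case $t=2$ of the following statement is the numerical part of the conjecture of Naserasr and Wang~\cite[Conjecture~3]{NW}.

\begin{conjecture}
For all $r,t\ge2$ and $q\ge1$, an $r$-graph on $\afl_r(t,\dots,t)$ vertices that is not Ramsey for these targets has at least as many non-edges as in \eqref{eq:threshold}, with $\vc$ balanced.
\end{conjecture}

Finally, we expect that $3/14$ is the correct constant for $2$-coloured Steiner triple systems. That example also shows that some lower bound on $q$ is needed in the last assertion of Theorem~\ref{thm:design}.

\end{document}
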